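\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\lrw{\operatorname{lrw}}
\newcommand\cutrk{\operatorname{cutrk}}
\newcommand\pivot{\wedge}

\title{Tree Pivot-Minors without Split Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear rank-width and pivot-minors are dense counterparts of path-width and minors.
Excluding any tree as a minor bounds the path-width, but Dabrowski, Dross, Jeong, Kant\'e, Kwon, Oum and Paulusma (2021) found that the counterpart of this theorem fails. They proved that:
\begin{itemize}
\item excluding a tree other than a caterpillar as a pivot-minor does not bound the linear rank-width, even for distance-hereditary graphs;
\item excluding the path on $n\ge 3$ vertices as a pivot-minor bounds the linear rank-width of a distance-hereditary graph by $2n-5$.
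\end{itemize}
Their arguments rest on the theory of canonical split decompositions. We give short proofs of both results that use neither this theory nor path-width. The first proof needs nothing beyond the definitions, and its core is a single property of vertex partitions that pivoting preserves.
\end{abstract}

\section{Introduction}\label{s-intro}

A basic way to understand a width parameter is to ask which graphs must be excluded to keep it bounded. For path-width and the minor relation, Robertson and Seymour~\cite{GMI} showed that excluding any one tree suffices. We are concerned with the same question for linear rank-width, the path-like version of the rank-width of Oum and Seymour~\cite{OS06}. Here the natural containment relations are vertex-minors and the more restrictive pivot-minors~\cite{Ou05}. The definitions that we need are in Section~\ref{s-pre}.

\subsection*{Motivation}

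Dabrowski et al.~\cite{DDJKKOP} determined the trees whose exclusion as a pivot-minor bounds the linear rank-width of distance-hereditary graphs. The answer is easy to state: they are the \emph{caterpillars}, the trees in which some path is at distance at most~$1$ from every vertex. The proof, however, draws on a sizeable theory.

For the negative direction, it uses the canonical split decomposition of Cunningham and Edmonds~\cite{CE80}, its behaviour under local complementation and pivoting, and its form for trees, for distance-hereditary graphs and for graphs of linear rank-width~$1$. It also uses a case analysis of how vertex deletion affects the decomposition, and two theorems on the path-width of trees. For the positive direction, it adds a bound on linear rank-width in terms of the path-width of the decomposition tree~\cite{KK18} and the theorem of Bienstock et al.~\cite{BRST91} on excluding a forest. Our aim is to show that all of this can be avoided.

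\subsection*{Related Work}

For vertex-minors, Kant\'e and Kwon~\cite{KK18} conjectured that excluding any tree bounds the linear rank-width, and Choi and Oum~\cite{CO26} have recently proved this. For pivot-minors, Ahn et al.~\cite{AHKO25} showed that a graph of large rank-depth contains a long path or two large cliques joined by a half graph. Pivot-minors of line graphs were studied by Oum~\cite{Ou09}. Graphs of linear rank-width at most~$1$ have been described by Ganian~\cite{Ga11}, by Kwon and Oum~\cite{KO14}, and by Bui-Xuan, Kant\'e and Limouzy~\cite{BKL13}; the last of these papers shows that the connected ones can be turned into caterpillars by local complementations. Our proofs do not rely on these results.

\subsection*{Our Focus and Results}

We reprove the following three statements, which are Theorems~1.4 and~1.5 and Corollary~1.6 of~\cite{DDJKKOP}.

\begin{theorem}[Dabrowski et al.~\cite{DDJKKOP}]\label{t-main}
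Let $T$ be a tree other than a caterpillar. Then there are $T$-pivot-minor-free distance-hereditary graphs of arbitrarily large linear rank-width.
\end{theorem}

\begin{theorem}[Dabrowski et al.~\cite{DDJKKOP}]\label{t-path}
If $n\ge 3$ and $G$ is a $P_n$-pivot-minor-free distance-hereditary graph, then $\lrw(G)\le 2n-5$.
\end{theorem}

\begin{corollary}[Dabrowski et al.~\cite{DDJKKOP}]\label{c-dicho}
Excluding a tree $T$ as a pivot-minor bounds the linear rank-width of distance-hereditary graphs exactly when $T$ is a caterpillar.
\end{corollary}

\noindent
We prove Theorem~\ref{t-main} in Section~\ref{s-main}. Our examples are line graphs of trees, as are the graphs constructed in~\cite{DDJKKOP}. The difference lies in the control of their pivot-minors. In~\cite{DDJKKOP} it is observed that pivoting keeps the complete bags of a split decomposition complete. We replace this by a statement about one fixed vertex partition (Lemma~\ref{l-hub}). In that form it is a short identity, and vertex deletion requires no argument at all. The lower bound on the width is the familiar three-branch argument for the path-width of trees~\cite{EST94}, which Jeong, Kwon and Oum~\cite[Section~3.1]{JKO14} adapted to linear rank-width.

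We prove Theorem~\ref{t-path} and Corollary~\ref{c-dicho} in Section~\ref{s-path}, by reducing to graphs of linear rank-width~$1$ and pivoting these into a normal form. The idea of pivoting from left to right until a long induced path appears is taken from~\cite{DDJKKOP}, where it is applied to a sequence of bags. Section~\ref{s-con} contains some closing remarks.

\section{Preliminaries}\label{s-pre}

Graphs are finite and simple, and all matrices and ranks are over the binary field. We write $A_G$ for the adjacency matrix of $G$, and $N(v)$ and $N[v]=N(v)\cup\{v\}$ for the open and closed neighbourhoods of a vertex~$v$. The path on $n$ vertices is $P_n$. The \emph{line graph} $L(F)$ has the edges of $F$ as its vertices, two being adjacent when they share an end. A graph is \emph{distance-hereditary} if each of its connected induced subgraphs preserves distances.

The \emph{cut-rank} $\cutrk_G(X)$ of $X\subseteq V(G)$ is the rank of the submatrix $A_G[X,V(G)\setminus X]$. Thus $\cutrk_G(X)\le 1$ if and only if all vertices of $X$ that have a neighbour outside $X$ have the same neighbours outside~$X$. The \emph{width} of an ordering of $V(G)$ is the largest cut-rank of a prefix, and the \emph{linear rank-width} $\lrw(G)$ is the least width of an ordering.

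To \emph{pivot} an edge $uv$, sort the other vertices with a neighbour in $\{u,v\}$ into three classes: those adjacent only to $u$, only to $v$, and to both. Reverse the adjacency of every pair from different classes, and then exchange the names of $u$ and~$v$. The result is denoted by $G\pivot uv$. Equivalently, if $p$ and $q$ are the indicator functions of $N[u]$ and $N[v]$, then for all $x,y\in V(G)$,
\begin{equation}\label{e-pivot}
A_{G\pivot uv}(x,y)=A_G(x,y)+p(x)q(y)+q(x)p(y).
\end{equation}
Indeed, for $x,y\notin\{u,v\}$ the added term is $1$ exactly when $(p(x),q(x))$ and $(p(y),q(y))$ are distinct and non-zero. For $x\in\{u,v\}$ it is $p(y)+q(y)$, which carries out the exchange.

A \emph{pivot-minor} of $G$ is any graph reachable from $G$ by pivots and vertex deletions; its vertex set is a subset of $V(G)$. If no pivot-minor of $G$ is isomorphic to $H$, then $G$ is \emph{$H$-pivot-minor-free}.

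We quote two standard facts, which are used only in Section~\ref{s-path}.

\begin{lemma}[Bouchet; see Oum~\cite{Ou05}]\label{l-cutrk}
Pivoting does not change the cut-rank of any vertex set. In particular, it preserves connectedness.
\end{lemma}

\begin{lemma}[Oum~\cite{Ou05}]\label{l-rw}
Every distance-hereditary graph $G$ has rank-width at most~$1$. That is, $V(G)$ is the set of leaves of a rooted tree in which every other node has two children, such that the set of leaves below each node has cut-rank at most~$1$.
\end{lemma}

\section{The Proof of Theorem~\ref{t-main}}\label{s-main}

We proceed in three steps:
\begin{enumerate}
\item we find a property of vertex partitions that passes to pivot-minors;
\item we deduce that every tree that is a pivot-minor of the line graph of a tree has linear rank-width at most~$1$; and
\item we give one lower bound that applies both to non-caterpillars and to our examples.
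\end{enumerate}

Let $\mathcal P$ be a partition of $V(G)$. Call a set $S\subseteq V(G)$ a \emph{hub} for $\mathcal P$ if two vertices in different parts are adjacent exactly when both belong to~$S$.

\begin{lemma}\label{l-hub}
If $\mathcal P$ has a hub in $G$ and $H$ is a pivot-minor of $G$, then the restriction of $\mathcal P$ to $V(H)$ has a hub in $H$.
\end{lemma}

\begin{proof}
This is clear for a vertex deletion, so let $H=G\pivot uv$. Let $f$ be the indicator function of a hub in $G$, let $p$ and $q$ be as in~\eqref{e-pivot}, and put
\[
p_0=p+f(u)f,\qquad q_0=q+f(v)f,\qquad g=f(v)p_0+f(u)q_0 .
\]
By the definition of a hub, $p_0$ vanishes outside the part of $u$, and $q_0$ vanishes outside the part of~$v$. Let $x$ and $y$ lie in different parts. Then
\[
p_0(x)q_0(y)+q_0(x)p_0(y)=g(x)g(y).
\]
Indeed, if $u$ and $v$ lie in the same part, then both sides are~$0$. Otherwise $f(u)=f(v)=1$, as $uv$ is an edge, so $g=p_0+q_0$; now use $p_0(x)p_0(y)=q_0(x)q_0(y)=0$.

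Substituting $p=p_0+f(u)f$ and $q=q_0+f(v)f$ into~\eqref{e-pivot}, we obtain
\begin{align*}
A_H(x,y)&=f(x)f(y)+f(x)g(y)+g(x)f(y)+p_0(x)q_0(y)+q_0(x)p_0(y)\\
&=\bigl(f(x)+g(x)\bigr)\bigl(f(y)+g(y)\bigr).
\end{align*}
So $f+g$ is the indicator function of a hub in $H$.
\end{proof}

\begin{lemma}\label{l-line}
If $F$ is a tree and $H$ is a connected triangle-free pivot-minor of $L(F)$, then $\lrw(H)\le 1$.
\end{lemma}

\begin{proof}
For $z\in V(F)$, a \emph{branch} at $z$ consists of an edge $zw$ and the edges of the component of $F-z$ containing~$w$. The branches at $z$ partition the vertex set of $L(F)$, and the edges incident with $z$ form a hub. By Lemma~\ref{l-hub}, the restriction $\mathcal P_z$ of this partition to $V(H)$ has a hub in~$H$.

If $\mathcal P_z$ had three non-empty parts, then the hub would meet all three, as $H$ is connected, and $H$ would contain a triangle. So $V(H)$ meets at most two branches at each~$z$. Hence the smallest subtree of $F$ that contains all the edges in $V(H)$ is a path. Order $V(H)$ along this path. Every proper non-empty prefix and its complement are the two parts of some $\mathcal P_z$. Since $\mathcal P_z$ has a hub, the prefix has cut-rank at most~$1$.
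\end{proof}

The next lemma is a variant of the lower bound in~\cite{JKO14}.

\begin{lemma}\label{l-three}
Let $k\ge1$ and let $X_1,X_2,X_3$ be disjoint vertex sets of $G$. Suppose that, for each~$i$, we have $\lrw(G[X_i])\ge k$, the graph $G-X_i$ is connected, and only one vertex outside $X_i$ has a neighbour in~$X_i$. Then $\lrw(G)\ge k+1$.
\end{lemma}

\begin{proof}
Take any ordering of $V(G)$. For each $i$, it has a prefix $U_i$ such that the matrix $M_i=A_G[X_i\cap U_i,X_i\setminus U_i]$ has rank at least~$k$. We may assume that $U_1\subseteq U_2\subseteq U_3$. As $k\ge1$, the set $X_1$ has a vertex in $U_2$, and $X_3$ has a vertex outside~$U_2$. So the connected graph $G-X_2$ has an edge $xy$ with $x\in U_2$ and $y\notin U_2$. At least one of $x$ and $y$ has no neighbour in $X_2$. Adding the row of $x$ and the column of $y$ to $M_2$ therefore gives a block-triangular matrix with diagonal blocks $M_2$ and $(1)$. Hence $\cutrk_G(U_2)\ge k+1$.
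\end{proof}

We can now combine the three steps.

\medskip
\noindent
{\bf Theorem~\ref{t-main} (restated).}
{\it Let $T$ be a tree other than a caterpillar. Then there are $T$-pivot-minor-free distance-hereditary graphs of arbitrarily large linear rank-width.}

\begin{proof}
Let $F_k$ be the complete ternary tree of height $k\ge 1$, and let $G_k=L(F_k)$. An induced path in $G_k$ is the edge sequence of a path in $F_k$. So any two vertices of $G_k$ are joined by exactly one induced path, and $G_k$ is distance-hereditary.

We have $\lrw(G_1)=\lrw(K_3)=1$. In $G_{k+1}$, apply Lemma~\ref{l-three} to the edge sets of the three copies of $F_k$ below the root of $F_{k+1}$. By induction, $\lrw(G_k)\ge k$ for all~$k$.

Some vertex of $T$ is at distance at least $2$ from a longest path of $T$. If $c$ is the nearest vertex on that path, then $T-c$ has three components that each contain an edge. Lemma~\ref{l-three}, applied to these components, gives $\lrw(T)\ge2$. By Lemma~\ref{l-line}, every $G_k$ is $T$-pivot-minor-free.
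\end{proof}

\section{The Proof of Theorem~\ref{t-path}}\label{s-path}

We again proceed in three steps:
\begin{enumerate}
\item we order a distance-hereditary graph so that the cut-rank of each prefix is attained in a connected induced subgraph of linear rank-width at most~$1$;
\item we pivot such a subgraph into a chain of cliques with pendant vertices; and
\item we bound all its cut-ranks by counting rows.
\end{enumerate}

\begin{lemma}\label{l-reduce}
Every connected distance-hereditary graph $G$ has an ordering such that, for each proper non-empty prefix $U$, some connected induced subgraph $H$ satisfies $\lrw(H)\le1$ and $\cutrk_H(U\cap V(H))=\cutrk_G(U)$.
\end{lemma}

\begin{proof}
Draw the tree of Lemma~\ref{l-rw} in the plane and order its leaves from left to right. Let $t_1,\dots,t_m$ be the path from the last vertex $t_1$ of $U$ to the root. Put $X_1=\{t_1\}$ and, for $i\ge2$, let $X_i$ be the set of leaves below the sibling of~$t_{i-1}$. These sets partition $V(G)$, and each lies inside $U$ or outside~$U$. Moreover, both $X_i$ and $X_1\cup\dots\cup X_i$ have cut-rank at most~$1$.

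Choose $x_i\in X_i$ with a neighbour outside $X_i$, and let $H=G[\{x_1,\dots,x_m\}]$. The ordering $(x_1,\dots,x_m)$ of $H$ has width at most~$1$. Outside $X_i$, each vertex of $X_i$ has either no neighbours or the same neighbours as~$x_i$. So an edge between $X_i$ and $X_j$, with $i\ne j$, forces the edge $x_ix_j$, and $H$ is connected. For the same reason, every non-zero row or column of $A_G[U,V(G)\setminus U]$ equals that of some~$x_i$. Keeping only the rows and columns of $V(H)$ therefore preserves the rank.
\end{proof}

A \emph{clique chain} with \emph{spine} $d_0\cdots d_k$, where $k\ge0$, is a graph built from the path $d_0\cdots d_k$ as follows. For each $j\in\{1,\dots,k\}$, add a set $Q_j$ of new vertices and make $Q_j\cup\{d_{j-1},d_j\}$ a clique. For each $j\in\{0,\dots,k-1\}$, add a set $R_j$ of new vertices adjacent only to~$d_j$. Any of these sets may be empty. Note that the spine is an induced path.

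\begin{lemma}\label{l-chain}
Let $H$ be a connected graph with an ordering $(v_1,\dots,v_m)$ of width at most~$1$. By pivoting edges not incident with $v_1$, we can turn $H$ into a clique chain whose spine starts at~$v_1$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Let $m\ge2$ and $d=v_1$. In the sequence $v_2,\dots,v_{m-1}$, let $R$ be the longest initial run of vertices adjacent only to~$d$. Let $Q$ be the longest run, directly after $R$, of vertices with closed neighbourhood $N[d]\setminus R$. Either run may be empty. Let $v_i$ be the first vertex outside $\{d\}\cup R\cup Q$, and put
\[
K=Q\cup\{d\},\qquad Z=\{v_{i+1},\dots,v_m\},\qquad Y=N(d)\cap Z .
\]
Then $K$ is a clique whose vertices have the same neighbours in $Z\cup\{v_i\}$. We claim that, after at most one pivot on an edge not incident with~$d$,
\begin{itemize}
\item[($\ast$)] $K\cup\{v_i\}$ is a clique, $K$ has no neighbour in $Z$, and the vertices of $R$ are adjacent only to~$d$.
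\end{itemize}
If $Y=\emptyset$, then ($\ast$) already holds, since $H$ is connected. So let $Y\neq\emptyset$; in particular, $i<m$. As $\{v_1,\dots,v_i\}$ has cut-rank at most~$1$, the set $N(v_i)\cap Z$ is either $Y$ or empty.

\medskip
\noindent
{\bf Case 1.} $v_i$ is not adjacent to $d$.\\
Then $N(v_i)=Y$, since $v_i$ is not isolated. Pivot $v_iw$ for some $w\in Y$. Each vertex of $K$ lies in $N[w]\setminus N[v_i]$. By~\eqref{e-pivot}, its neighbourhood changes by $N[v_i]=Y\cup\{v_i\}$, so it loses $Y$ and gains~$v_i$.

\medskip
\noindent
{\bf Case 2.} $v_i$ is adjacent to $d$.\\
By the maximality of $Q$, we have $N(v_i)\cap Z\ne Y$, and so $N[v_i]=K\cup\{v_i\}$. By the maximality of~$R$, it follows that $Q\ne\emptyset$. Pivot $v_iw$ for some $w\in Q$. Each vertex of $K$ lies in $N[w]\cap N[v_i]$. By~\eqref{e-pivot}, its neighbourhood changes by $N[w]\mathbin{\triangle}N[v_i]=Y$, so it loses~$Y$.

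\medskip
\noindent
In both cases $R$ is disjoint from $N[w]\cup N[v_i]$, so its vertices keep their neighbourhoods. This proves the claim, and we now let $H$ denote the graph satisfying~($\ast$).

By Lemma~\ref{l-cutrk}, $H$ is still connected and the ordering still has width at most~$1$. By~($\ast$), the graph $H[Z\cup\{v_i\}]$ is connected too. By induction, pivots on edges within $Z$ turn it into a clique chain whose spine starts at~$v_i$. Perform these pivots in~$H$. The vertices of $K\cup R$ have no neighbours in $Z$, so they are unaffected. We obtain a clique chain with $d_0=d$, $d_1=v_i$, $R_0=R$ and $Q_1=Q$.
\end{proof}

\begin{lemma}\label{l-count}
Let $n\ge3$ and let $H$ be a connected $P_n$-pivot-minor-free graph with $\lrw(H)\le1$. Then $\cutrk_H(U)\le 2n-5$ for every $U\subseteq V(H)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{l-cutrk} and~\ref{l-chain}, we may assume that $H$ is a clique chain with spine $d_0\cdots d_k$. The case $k=0$ is trivial, so let $k\ge1$. We may also assume that $R_0=\emptyset$, as otherwise we can extend the spine by a vertex of~$R_0$. Since the spine is induced, $k\le n-2$.

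Partition $V(H)$ into the $k-1$ sets $\{d_j\}\cup R_j$ with $1\le j\le k-1$ and the $k$ sets $Q_1,\dots,Q_k$, where $d_0$ is added to $Q_1$ and $d_k$ is added to~$Q_k$. Consider the rows of $A_H[U,V(H)\setminus U]$. In a set of the first kind, the rows from $R_j$ are zero if $d_j\in U$, and are all equal if $d_j\notin U$. In a set of the second kind, all vertices have the same closed neighbourhood, so their rows are equal. Hence there are at most $2k-1\le 2n-5$ distinct non-zero rows.
\end{proof}

\noindent
{\bf Theorem~\ref{t-path} (restated).}
{\it If $n\ge 3$ and $G$ is a $P_n$-pivot-minor-free distance-hereditary graph, then $\lrw(G)\le 2n-5$.}

\begin{proof}
Orderings of the components can be concatenated, so we may assume that $G$ is connected. Induced subgraphs of $G$ are $P_n$-pivot-minor-free. By Lemma~\ref{l-count}, the ordering of Lemma~\ref{l-reduce} therefore has width at most $2n-5$.
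\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-dicho}]
By Theorems~\ref{t-main} and~\ref{t-path}, it suffices to show that every caterpillar $T$ is a pivot-minor of a path. This is known~\cite{KO14}, and we include the short argument. We may assume that $T$ has a path $P$, with at least one edge, such that all vertices off $P$ are leaves attached to~$P$. We use induction on the number of these leaves. Let $c$ be one of them, let $a$ be its neighbour, and let $ad$ be an edge of~$P$. Obtain $T'$ from $T-c$ by replacing the edge $ad$ with a path $abcd$, where $b$ is a new vertex. Then $T'$ has fewer vertices off the lengthened path, and $T=(T'\pivot bc)-b$ by~\eqref{e-pivot}.
\end{proof}

\section{Concluding Remarks}\label{s-con}

Lemma~\ref{l-line} uses only that $H$ is connected and triangle-free. Theorem~\ref{t-main} thus holds, with the same examples $G_k$, for every connected triangle-free graph of linear rank-width at least~$2$ in place of~$T$.

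Dabrowski et al.~\cite{DDJKKOP} also bound the linear rank-width of claw-pivot-minor-free graphs, through a separate analysis of a class with two forbidden induced subgraphs. That part of their paper is independent of the dichotomy, and we have not treated it. They further conjecture that Corollary~\ref{c-dicho} remains true without the restriction to distance-hereditary graphs. To our knowledge this is still open. Our argument does not extend to it directly, because Lemma~\ref{l-reduce} depends on the rank-width being at most~$1$.

\end{document}
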